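# Degrees of Freedom of the Many User Gaussian Interference Channel with Rational Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the degrees of freedom (DoF) of the symmetric $K$ user Gaussian interference channel grow with $K$ when the cross gain is a positive rational number $g=c/h$ in lowest terms. If $c\ge2$, the channel has $(2+o(1))K\log c/\log K$ DoF. If $c=1$, it has at most $h^2$ DoF, however many users there are. Previous outerbounds were linear in $K$. When $c$ and $h$ grow with $K$, the DoF are asymptotic to $K/(2+\log K/\log\Lambda)$, with $\Lambda=\max(c^2,h^2/K)$, over a wide range of gains. We also show that a symmetric channel is asymptotically the best among all fully connected channels with bounded integer gains. The outerbounds use the fact that a sum of $t$ signals masks a further signal amplified by an integer much smaller than $\sqrt t$, which allows many decodable signals to be stacked on the levels of a single linear combination.

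## I. Introduction

A fully connected $K$ user Gaussian interference channel has at most $K/2$ degrees of freedom [1]. Interference alignment attains this bound over time-varying channels [2] and over almost all constant channels [3]. Gains that are specified by finitely many digits are an exception: Etkin and Ordentlich [4] proved that for $K\ge3$, every fully connected channel with rational gains has strictly fewer than $K/2$ DoF. This raises the question of how much of the alignment gain survives. The outerbound of [4] averages a three user bound over all triples, so it still grows linearly with $K$. Later work expressed the DoF through information dimension [5] and Shannon entropy [6], and tied their exact evaluation at rational gains to open problems in additive combinatorics [6]. To our knowledge, no published outerbound for this class of channels is sublinear in $K$.

The question is open even for the symmetric channel. Its generalized degrees of freedom per user do not depend on $K$ when the direct and cross links have different strength exponents [7], but a fixed cross gain corresponds to equal exponents. The capacity approximation of [8] excludes an outage set of gains. Achievable schemes for rational gains are given in [9], [10], without matching outerbounds. In this work we find the growth in $K$ for every positive rational gain, with the exact leading constant whenever the growth is unbounded. The model is described next.

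## II. The Gaussian Interference Channel with Rational Gains

Let $\mathcal K=\{1,\dots,K\}$, with $K\ge2$. Receiver $k\in\mathcal K$ observes
$$Y_k=\sum_{j=1}^K h_{kj}X_j+Z_k .$$
The gains $\mathbf H=(h_{kj})$ are real, constant and known to all nodes. The noise is white Gaussian with unit variance, and each input has average power at most $P$. Transmitter $k$ has an independent message for receiver $k$. With $C_\Sigma(\mathbf H,P)$ denoting the sum capacity, the total DoF are
$$D(\mathbf H)=\limsup_{P\to\infty}\frac{C_\Sigma(\mathbf H,P)}{\frac12\log P}.$$
Logarithms are to base 2. Limits in $K$ are always taken after this limit in $P$.

The *symmetric* channel has $h_{kk}=1$ and $h_{kj}=g\neq0$ for $j\ne k$. We denote its DoF by $D_K(g)$. A rational gain is written as
$$g=c/h,\qquad c\ge1,\quad h\ne0,\quad \gcd(c,h)=1 .$$
Multiplying all gains by a nonzero constant only rescales $P$. We may therefore take the direct gains to be $h$ and the cross gains to be $c$.

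## III. Degrees of Freedom with Many Users

The first theorem concerns a gain that is held fixed as users are added.

**Theorem III.1.** *For fixed $g=c/h$,*
$$
\begin{array}{lll}
D_K(g)=(2+o(1))\dfrac{K\log c}{\log K}\ \text{ as }K\to\infty, & c\ge2 & \text{(numerator at least two)},\\[3mm]
D_K(g)\le h^2, & c=1,\ h>0 & \text{(unit fraction)},\\[2mm]
\tfrac19\log K\le D_K(g)\le5|h|\sqrt K, & c=1,\ h<0 & \text{(negative unit fraction)}.
\end{array}
$$
*For a unit fraction with $h\ge2$ and $K\ge h^2$, we also have $D_K(g)\ge h^2/(48\log h)$.*

*Remark 1:* Irrational gains give $K/2$ DoF; see [4], [5] and Section III-A. Positive gains therefore have exactly three growth rates: linear, $K/\log K$, and bounded. For example, $g=\sqrt2$ gives $K/2$ DoF, $g=2$ gives about $2K/\log K$, and $g=1/2$ gives at most 4.

The first case is an instance of a formula that lets the gain vary with $K$.

**Theorem III.2.** *Fix $\epsilon>0$ and let $\Lambda=\max(c^2,h^2/K)$. As $K\to\infty$,*
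$$D_K(c/h)=(1+o(1))\,\frac{K}{2+\log K/\log\Lambda},\tag{1}$$
*uniformly over all gains for which either $\Lambda\ge K^\epsilon$, or $c\ge2$ and $|h|\le K^{1/2-\epsilon}$.*

The last theorem shows that asymmetry does not improve the leading constant.

**Theorem III.3.** *Let $B$ be an integer with $2\le B\le K^{o(1)}$. The maximum of $D(\mathbf H)$ over all $K\times K$ integer matrices with $1\le|h_{kj}|\le B$ is $(2+o(1))K\log B/\log K$.*

### A. Proof of Innerbounds

We use multilevel inputs whose digits are chosen so that the interferers add up to one low-entropy sum on each level, as in [7], [9]. The DoF of such inputs are given by Stotz and Bölcskei [6, Proposition 1]. With the contraction parameter matched to the largest output entropy, their result reads as follows. For independent, finitely supported $W_1,\dots,W_K$ and $V_k=\sum_jh_{kj}W_j$,
$$D(\mathbf H)\ge\frac{\sum_kI(W_k;V_k)}{\max_kH(V_k)},\tag{2}$$
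provided the denominator is positive. In the symmetric channel, $V_k=hW_k+cS$ with $S=\sum_{j\ne k}W_j$.

First let the digits be uniform on $\{0,\dots,Q-1\}$. An integer variable of variance $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$. Hence
$$H(V_k)\le H(W_k)+H(S)\le2\log Q+\tfrac12\log K+1.\tag{3}$$
For irrational $g$, the sum $W_k+gS$ determines $W_k$, and $Q\to\infty$ recovers $K/2$. For the rational gains of Theorem III.2 there are two cases.

- If $\Lambda=c^2$, take $Q=c$. Then $V_k \bmod c$ determines $W_k$, so $I(W_k;V_k)=\log Q$.
- Otherwise $\Lambda=h^2/K\ge K^\epsilon$, and we take $Q=\lfloor\sqrt\Lambda/\log K\rfloor$. Since $V_k$ determines $S$ modulo $|h|$, the receiver recovers $S$, and then $W_k$, whenever $|S-\mathrm ES|<|h|/2$. By Chebyshev's inequality this fails with probability at most $1/\log^2K$. Fano's inequality gives $I(W_k;V_k)=(1-o(1))\log Q$.

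In both cases $2\log Q=(1+o(1))\log\Lambda$, so (2) and (3) give the innerbound in (1). The choice $h=1$, $c=B$ gives the innerbound in Theorem III.3.

For $c=1$ and $h\ge2$, let $K'=\lceil h^2/4\rceil$ users send uniform bits and let the others send zero. At an active receiver, $\Pr(|S-\mathrm ES|\ge h/2)\le1/4$, so $I(W_k;V_k)\ge1/6$ by Fano's inequality. Every output has entropy at most $\log(2K')\le2\log h$. Thus (2) gives $h^2/(48\log h)$.

For $c=1$ and $h<0$, let the digits be Bernoulli with mean $1/K$. The event $V_k<0$ forces $W_k=1$ and has probability at least $\frac1K(1-\frac1K)^{K-1}\ge\frac1{eK}$. Hence $I(W_k;V_k)\ge(\log K)/(eK)$. A nonnegative integer variable with mean at most 1 has entropy at most 2, so $H(V_k)\le3$. Thus (2) gives $(\log K)/(3e)\ge\frac19\log K$.

It remains to prove the outerbounds. We treat the regimes one at a time.

## IV. Outerbounds on the Degrees of Freedom

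### A. Preliminary Setup

#### 1) Deterministic Channel

Let $\mathbf H$ have integer entries. We remove the noise as in [4]. Given a code of length $n$ with messages $M_1,\dots,M_K$, round each input symbol toward zero to obtain independent vectors $\bar X_j\in\mathbb Z^n$. Put $\bar Y_k=\sum_jh_{kj}\bar X_j$ and $E_k=Y_k-\bar Y_k$. Then $E_k$ is the noise plus a signal bounded in each coordinate by $\sum_j|h_{kj}|$. By Fano's inequality,
$$nR_k-o(n)\le I(M_k;\bar Y_k)+I(M_1,\dots,M_K;E_k)\le I(\bar X_k;\bar Y_k)+\frac n2\log\Big(1+\big(\textstyle\sum_j|h_{kj}|\big)^2\Big).$$

Each argument below uses integer linear combinations of independent copies of the $\bar X_j$. The absolute values of the coefficients in any such combination sum to at most some $T$ that does not depend on $P$, $n$ or the code. The combination has power at most $T^2P$, so its entropy is at most
$$N=\frac n2\log\big(2\pi e(T^2P+1)\big).$$
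We now drop the bars and **measure entropy in units of $N$**. Every combination then has entropy at most 1. Define
$$r_k=I(X_k;Y_k),\qquad r=\frac1K\sum_kr_k .$$
Since $N/(\frac n2\log P)\to1$, any bound on $\sum_kr_k$ that holds for all codes and powers is a bound on $D(\mathbf H)$.

#### 2) Masking

For independent, finitely supported $U,V\in\mathbb Z^n$, let
$$\delta(U,V)=H(U+V)-H(V)=I(U;U+V).$$
When $\delta(U,V)$ is small, we say that $V$ masks $U$. The quantity depends only on the two distributions, and its arguments are always understood to be independent copies. Note that
$$H(U)\le H(V)+\delta(U,V).\tag{4}$$

**Lemma IV.1.** *For independent $U,V,W$ and integers $a,b$,*
$$\delta(U,V+W)\le\delta(U,V),\tag{5}$$
$$\delta(U+W,V)\le\delta(U,V)+\delta(W,V),\tag{6}$$
$$\delta((a+b)U,V+W)\le\delta(aU,V)+\delta(bU,W),\tag{7}$$
$$\delta(\pm U,V)\le\delta(U,W)+\delta(W,V).\tag{8}$$
*Moreover, $\delta(aU,aV)=\delta(U,V)$ for $a\ne0$.*

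Inequalities (5) and (6) go back to [11], and (8) with the minus sign is Ruzsa's triangle inequality [12]. The argument for (7) is a discrete counterpart of Zamir's proof of the Fisher information inequality [13].

*Proof:* Inequality (5) is data processing. It implies (6), because $\delta(U+W,V)=\delta(U,V+W)+\delta(W,V)$.

For (7), the observations $aU+V$ and $bU+W$ are conditionally independent given $U$. Therefore
$$I(U;(a+b)U+V+W)\le I(U;aU+V,\,bU+W)\le\delta(aU,V)+\delta(bU,W).$$

The plus sign in (8) follows from $H(U+V)\le H(U+V+W)\le H(V+W)+\delta(U,W)$. The minus sign follows from
$$H(U+W)+H(V+W)\ge H(V-U)+H(U+W\mid V-U)\ge H(V-U)+H(W).$$
Finally, multiplication by $a\neq0$ preserves entropy. ∎

#### 3) Random Sums

For a nonempty set $J$ of users, let $S_J=\sum_{j\in J}X_j$. To compare users with different codebooks, draw $t$ indices independently and uniformly from $J$. Let $A_t$ be the sum of independent copies of the corresponding inputs, with $A_0=0$.

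Entropies involving random sums are evaluated *for fixed indices and then averaged over the indices*. Different random sums within one entropy or one $\delta$ use fresh indices and fresh copies. Since (4)–(8) hold for fixed indices, they also hold after averaging.

**Lemma IV.2.** *For $t\ge1$ and integers $m$,*
$$\delta(mA_1,A_t)\le m^2/t\quad\text{if }m\ge0,\tag{9}$$
$$\delta(mA_1,A_t)\le3|m|/\sqrt t,\tag{10}$$
$$\sum_{j\in J}\delta(X_j,S_J)\le1,\qquad\delta(A_t,S_J)\le t/|J|.\tag{11}$$

*Proof:* The increments $H(A_{u+1})-H(A_u)=\delta(A_1,A_u)$ are nonincreasing by (5), and $H(A_{u+1})\le1$. Hence $\delta(A_1,A_u)\le1/(u+1)$. For $m\ge1$, take $m$ disjoint groups of $u=\lfloor t/m\rfloor$ summands from $A_t$. By (5) and (7),
$$\delta(mA_1,A_t)\le m\,\delta(A_1,A_u)\le\frac m{u+1}\le\frac{m^2}t .$$

For $m\ne0$, let $w=\lceil|m|\sqrt t\,\rceil$. By (8), (6) and (9),
$$\delta(mA_1,A_t)\le\delta(|m|A_1,A_w)+\delta(A_w,A_t)\le\frac{m^2}w+\frac wt\le\frac{3|m|}{\sqrt t}.$$

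Lastly, (5) gives $\delta(X_j,S_J)\le\delta(X_j,S_{J\setminus j})=I(X_j;S_J)$. Because the inputs are independent, these mutual informations sum to at most $H(S_J)\le1$. The second part of (11) follows from (6). ∎

Until Section IV-F the channel is symmetric and random sums are drawn from $J=\mathcal K$. Write $S_{-k}=S_{\mathcal K\setminus k}$, so that $r_k=\delta(hX_k,cS_{-k})$. The next lemma replaces the actual interference by a random sum.

**Lemma IV.3.** *For all $k$ and $t\ge1$, we have $\delta(A_t,S_{-k})\le2t/K$. Consequently,*
$$r\le\delta(hA_1,cA_t)+2t/K,\tag{12}$$
$$r\le H(A_t)\le1-r+2t/K.\tag{13}$$

*Proof:* By (11), $\sum_{j\ne k}\delta(X_j,S_{-k})\le1$. The term $j=k$ is also at most 1. So $\delta(A_1,S_{-k})\le2/K$, and (6) gives the first claim.

By (8), $r_k\le\delta(hX_k,cA_t)+\delta(A_t,S_{-k})$. Averaging over $k$ gives (12).

Next, $H(A_t)\ge H(A_1)=\frac1K\sum_kH(X_k)\ge r$. For the upper bound in (13), note that $H(S_{-k})=H(Y_k)-r_k\le1-r_k$. Apply (4) and average over $k$. ∎

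### B. Unit Fractions

Here the splitting argument behind (7) applies directly to the Gaussian channel and gives a bound at every power.

**Lemma IV.4.** *For a positive integer $h$, the symmetric channel with direct gain 1 and cross gain $1/h$ satisfies*
$$C_\Sigma\le\frac{h^2}2\log\Big(1+\frac{KP}{h^2}\Big).$$
*In particular, $D_K(1/h)\le h^2$.*

*Proof:* In this proof only, the inputs are the original real codewords and information is measured in bits. Assign each user independently and uniformly to one of $h$ groups $G_1,\dots,G_h$. Let $Z'_1,\dots,Z'_h$ be independent white Gaussian vectors with variance $h$ per coordinate. Jointly with $X_k$, the scaled output $hY_k$ is distributed as
$$\sum_{i=1}^h\big(X_k+S_{G_i\setminus k}+Z'_i\big).$$
For fixed groups, the $h$ terms are conditionally independent given $X_k$. Thus
$$I(X_k;Y_k)\le\sum_{i=1}^hI_{k,i},\qquad I_{k,i}=I(X_k;X_k+S_{G_i\setminus k}+Z'_i).$$

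The number $I_{k,i}$ depends only on the assignments of users other than $k$. It is therefore independent of the event $k\in G_i$, which has probability $1/h$. Taking expectations over the groups and using the independence of the inputs,
$$\mathrm E\sum_{k\in\mathcal K}I_{k,i}=h\,\mathrm E\sum_{k\in G_i}I(X_k;S_{G_i}+Z_i')\le h\,\mathrm E\,\frac n2\log\Big(1+\frac{|G_i|P}h\Big).$$
Since $\mathrm E|G_i|=K/h$, Jensen's inequality bounds this by $\frac{hn}2\log(1+KP/h^2)$. Summing over $i$ and applying Fano's inequality completes the proof. ∎

### C. Negative Unit Fractions

A negative direct gain cannot be split into positive parts, so we use the minus sign in (8).

**Lemma IV.5.** *For a negative integer $h$, $D_K(1/h)\le5|h|\sqrt K$.*

*Proof:* Let $w=\lceil|h|\sqrt K\,\rceil$. By (8), $r_k\le\delta(|h|X_k,A_w)+\delta(A_w,S_{-k})$. Average over $k$ and use (9) and Lemma IV.3 to obtain
$$r\le\frac{h^2}w+\frac{2w}K\le\frac{5|h|}{\sqrt K}.\qquad∎$$

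### D. Small Numerators

We stack signals on successive levels in base $c$. Each signal sees the levels above it as interference with gain $c$. As long as the actual interference masks the stack, each new level adds about $r$ to its entropy. By (9), this continues for about $\log K/(2\log c)$ levels.

**Lemma IV.6.** *If $2\le c\le K^{o(1)}$ and $|h|\le K^{1/2-\epsilon}$, then $D_K(c/h)\le(2+o(1))K\log c/\log K$.*

*Proof:* Let $\lambda=\log K$ and $t=\lceil K/\lambda^2\rceil$. Write $h=cq+b$ with $0\le b<c$, so that $|q|\le|h|$. By (12) and (7),
$$r\le\delta(hA_1,cA_{2t})+\frac{4t}K\le\delta(qA_1,A_t)+\delta(bA_1,cA_t)+\frac{4t}K .$$
By (10), the first term on the right is at most $3\lambda K^{-\epsilon}$. With $\rho=\delta(bA_1,cA_t)$, we thus have
$$r\le\rho+O(\lambda^{-2}).\tag{14}$$

Define $V_0=0$ and $V_i=bA_1+cV_{i-1}$, using a fresh $A_1$ at each step. Let $L$ be the largest integer with $c^{2L}\le t/\lambda^2$. For $i\le L$, inequalities (6) and (9) give
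$$\delta(V_i,A_t)\le\sum_{j=0}^{i-1}\frac{b^2c^{2j}}t\le\frac{c^{2i}}t\le\lambda^{-2}.$$
Therefore, by (8),
$$\rho\le\delta(bA_1,cV_{i-1})+\delta(V_{i-1},A_t)\le H(V_i)-H(V_{i-1})+\lambda^{-2}.$$
Summing over $i=1,\dots,L$ and using $H(V_L)\le1$ gives $\rho\le1/L+\lambda^{-2}$. Since $c\le K^{o(1)}$, we have $L=(1+o(1))\lambda/(2\log c)$. Substituting into (14) proves the lemma. ∎

### E. Large Numerators or Denominators

When $\Lambda$ is a power of $K$, the number of levels no longer tends to infinity and rounding it loses too much. We use a smaller base and interpolate by concavity.

**Lemma IV.7.** *If $\log\Lambda/\log K\to\theta\in(0,\infty]$, then*
$$\limsup_{K\to\infty}\frac{D_K(c/h)}K\le\frac1{2+1/\theta}.$$

*Proof:* Inequality (13) with $t=1$ gives $r\le\frac12+\frac1K$, which settles $\theta=\infty$. Assume $\theta<\infty$. Fix an integer $s\ge3$ and set
$$t=\Big\lceil\frac K{\log^2K}\Big\rceil,\qquad a=\big\lceil K^{1/(2s^2)}\big\rceil,\qquad\ell_0=s^2-2s,\qquad\ell_1=\lceil(1+\theta)s^2\rceil+1 .$$
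The $o(1)$ terms below refer to $K\to\infty$ with $s$ fixed, and do not depend on the code.

Consider a stack of $\ell$ levels in base $a$, with an independent random sum of size $w$ on each level:
$$V_{\ell,w}=\sum_{j=0}^{\ell-1}a^jA_w^{(j)},\qquad F(\ell,w)=H(V_{\ell,w}).$$
The function $F$ is nondecreasing in $w$. It is concave in $\ell$, because $F(\ell+1,w)-F(\ell,w)=\delta(A_w,aV_{\ell,w})$ is nonincreasing by (5). Since $0\le F\le1$, there is some $w\in\{a^3,a^6,\dots,a^{3s}\}$ such that $w'=a^3w$ satisfies
$$F(\ell_1,w')\le F(\ell_1,w)+1/s.\tag{15}$$
Put $V=V_{\ell_0,w}$ and $V'=V_{\ell_1,w'}$.

*The interference masks $V$.* By (6) and (9),
$$\delta(V,A_t)\le\frac{wa^{2\ell_0}}t\le\frac{a^{2s^2-s}}t=o(1).$$
Combining this with (12) and (8) gives
$$r\le\delta(hA_1,cV)+o(1)=H(hA_1+cV)-F(\ell_0,w)+o(1).\tag{16}$$
Combining it with (4) and (13) gives $F(\ell_0,w)\le1-r+o(1)$. Since $F(1,w)\ge r$ by (13),
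$$F(\ell_0,w)-F(1,w)\le1-2r+o(1).\tag{17}$$

*The taller stack $V'$ masks $hA_1+cV$.* Let $0\le m<a^{\ell_1}$ have base-$a$ digits $m_j$. By (7),
$$\delta(\pm mA_1,V')\le\sum_{j<\ell_1}\delta(\pm m_jA_1,A_{w'}).$$
By (10), this is at most $3\ell_1a/\sqrt{w'}$. For the plus sign, it is also at most $\ell_1a^2/w'$ by (9).

For large $K$, the numbers $|h|$ and $ca^j$ with $j<\ell_0$ are all at most $\sqrt\Lambda\,a^{s^2}<a^{\ell_1}$. The variable $cV$ consists of $\ell_0w$ independent terms of the form $ca^jA_1$. By (6), and since $w'=a^3w\ge a^6$,
$$\delta(hA_1+cV,V')\le\frac{3\ell_1a}{\sqrt{w'}}+\frac{\ell_0w\,\ell_1a^2}{w'}=o(1).$$
Thus (4) gives $H(hA_1+cV)\le F(\ell_1,w')+o(1)$.

Substitute this into (16), and then use (15), concavity and (17):
$$r\le F(\ell_1,w)-F(\ell_0,w)+\frac1s+o(1)\le\kappa_s(1-2r)+\frac1s+o(1),$$
where $\kappa_s=(\ell_1-\ell_0)/(\ell_0-1)$. Hence
$$\limsup_{K\to\infty}\frac{D_K(c/h)}K\le\frac{\kappa_s+1/s}{1+2\kappa_s}.$$
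As $s\to\infty$ we have $\kappa_s\to\theta$, and the lemma follows. ∎

To obtain the uniform outerbound in Theorem III.2, take any sequence of admissible gains with $K\to\infty$. Pass to a subsequence along which $\log\Lambda/\log K$ converges to some $\theta\in[0,\infty]$. Lemma IV.7 applies if $\theta>0$. If $\theta=0$, then eventually $\Lambda<K^\epsilon$, so $2\le c\le K^{o(1)}$ and $|h|\le K^{1/2-\epsilon}$. In that case $\Lambda=c^2$ and Lemma IV.6 applies. Together with the innerbounds and Lemmas IV.4 and IV.5, this proves Theorems III.1 and III.2.

### F. Arbitrary Integer Gains

Without symmetry, we choose the users of the stack one at a time, so that each receives all later ones with a common gain. The selection is the one in the usual proof of Ramsey's theorem, with an added step that discards poorly masked users.

**Lemma IV.8.** *Let $\mathbf H$ be an integer matrix with $1\le|h_{kj}|\le B$, where $B\ge2$. For every integer $L\ge2$,*
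$$D(\mathbf H)\le K\,\frac{L+1}{L^2}+144L^8B^{2L}.\tag{18}$$

*Proof:* We first need a masking bound for individual users. Given a set $J$ and an integer $M\ge1$, draw random sums from $J$, let $w=\lceil\sqrt{|J|}\,\rceil$, and define
$$e_j=M\,\delta(X_j,A_w)+\delta(A_{Mw},S_J),\qquad j\in J.$$
By (8), (7) and (5), $\delta(mX_j,S_J)\le e_j$ for all integers $|m|\le M$. By (9) and (11), the average of $e_j$ over $J$ is at most $M/w+Mw/|J|\le3M/\sqrt{|J|}$. Markov's inequality shows that at least a fraction $1-1/L$ of the users $j\in J$ satisfy
$$\delta(mX_j,S_J)\le\frac{3LM}{\sqrt{|J|}}\quad\text{for all }|m|\le M.\tag{19}$$

Now let $\mathcal U_0$ be any set of at least $144L^8B^{2L}$ users. For $i=1,\dots,L$, proceed as follows.

1. Choose any $k_i\in\mathcal U_{i-1}$.
2. Let $c_i$ be the most frequent value of $h_{k_ij}$ over $j\in\mathcal U_{i-1}\setminus k_i$. Let $J_i$ be the set of those $j$ with this value.
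3. Let $\mathcal U_i\subseteq J_i$ consist of the users that satisfy (19) with $J=J_i$ and $M=B^{L-i}$.

There are at most $2B\le B^2$ possible values of $c_i$. So $|\mathcal U_i|\ge(1-1/L)^2B^{-2}|\mathcal U_{i-1}|$ whenever $|\mathcal U_{i-1}|\ge L$. Since $(1-1/L)^{2L}\ge1/16$, induction gives
$$|J_i|\ge|\mathcal U_i|\ge(1-1/L)^{2i}B^{-2i}|\mathcal U_0|\ge9L^8B^{2(L-i)}.$$
Thus all $L$ steps can be carried out, and at each step the right side of (19) is at most $L^{-3}$.

Define $V_{L+1}=0$ and $V_i=h_{k_ik_i}X_{k_i}+c_iV_{i+1}$. The variable $V_{i+1}$ combines fewer than $L$ distinct users, all in $\mathcal U_i$, with coefficients of magnitude at most $B^{L-i}$. By (6) and (19), $\delta(V_{i+1},S_{J_i})\le L^{-2}$. Therefore, by (5) and (8),
$$r_{k_i}\le\delta(h_{k_ik_i}X_{k_i},c_iS_{J_i})\le\delta(h_{k_ik_i}X_{k_i},c_iV_{i+1})+L^{-2}=H(V_i)-H(V_{i+1})+L^{-2}.$$
Summing over $i$ gives $\sum_ir_{k_i}\le1+1/L$. So some user in $\mathcal U_0$ has $r_k\le(L+1)/L^2$.

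Since $\mathcal U_0$ was arbitrary, fewer than $144L^8B^{2L}$ users exceed this value. Each of them has $r_k\le1$, and (18) follows. ∎

For $B\le K^{o(1)}$, choose $L=\lfloor(\log K-10\log\log K)/(2\log B)\rfloor$. The first term of (18) is then $(2+o(1))K\log B/\log K$, and the second is $O(K/\log^2K)$. This matches the innerbound and proves Theorem III.3.

## V. Conclusion

For a fixed positive rational cross gain, the numerator decides how the DoF of the symmetric channel grow. They remain bounded when it is one, and otherwise grow as $2K\log c/\log K$. In the latter case, and for gains of large height, multilevel alignment with uniform digits is asymptotically optimal among all codes.

Several questions are not settled here. For $g=1/h$, our bounds on the limiting DoF differ by a factor of order $\log h$. For negative unit fractions, we locate the growth only between $\log K$ and $\sqrt K$. Theorem III.2 does not cover the transition in which $c=K^{o(1)}$ and $|h|=K^{1/2+o(1)}$. The exact DoF for a fixed number of users also remain open.
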